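\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\wo}{w_\circ}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Fan realizations via monodromy]{Fan realizations of subword complexes and pseudotriangulation complexes via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a monodromy group to each spherical subword complex of a finite Coxeter group, and construct complete simplicial fans realizing the complex whenever this group is abelian. The group is trivial exactly for the double root free words, which were recently shown to give polytopes. As an application, we realize the pseudotriangulation complex of every simple pseudoline arrangement, stretchable or not, as a complete simplicial fan with explicit integer rays. The known construction, due to Rote, Santos and Streinu, applies only to stretchable arrangements. We obtain analogous families in types $B$ and $D$. We do not prove that our fans are normal fans of polytopes.
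\end{abstract}

\maketitle

\section{Introduction}

Knutson and Miller \cite{KM} attached a simplicial ball or sphere, the subword complex, to each pair formed by a word and an element of a Coxeter group. They asked whether the spheres are polytopal \cite[Question 6.4]{KM}. A weaker problem is to realize them as complete simplicial fans. Bergeron, Ceballos and Labb\'e \cite{BCL} expressed this problem through sign conditions on a Gale dual matrix and solved it in type $A_3$. Further multi-associahedra of small size were realized in \cite{Man,CS}. Table~\ref{tab} lists the main infinite families in the literature.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Subword complexes & Realization\\
\hline
rank at most $2$ & polytope \cite{CLS}\\
type $A_3$ & complete fan \cite{BCL}\\
root independent & polytope \cite{PS}\\
double root free (trivial monodromy) & polytope \cite{BGS,Li}\\
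pseudotriangulations of a planar point set & polytope \cite{RSS}\\
pseudotriangulations of any simple pseudoline arrangement & complete fan (this paper)\\
abelian monodromy, all finite types & complete fan (this paper)\\
\hline
\end{tabular}
\smallskip
\caption{Realizations of spherical subword complexes.}\label{tab}
\end{table}

Two constructions in this table work in arbitrary rank. The first is the brick polytope \cite{PS}. Bossinger, Gorsky and Simental \cite{BGS} and Li \cite{Li} recently lifted it to a realization of all double root free subword complexes, and the moment polytope of \cite{BGS} realizes no others. The second is the polytope of pointed pseudotriangulations of Rote, Santos and Streinu \cite{RSS}. By work of Pilaud and Pocchiola \cite{PP}, it realizes a subword complex. This complex often has double roots, since every interior vertex of degree two in a pseudotriangulation gives one.

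The pseudotriangulation complex is defined for every simple arrangement of $n$ pseudolines, but the construction in \cite{RSS} uses the coordinates of a point set, and so requires the arrangement to be stretchable; see \cite[Section 4.3.4]{Pil}. Only $2^{O(n\log n)}$ of the $2^{\Theta(n^2)}$ arrangements have this property \cite{GP,Knu}. To our knowledge, no general realization of the remaining complexes was known, either as polytopes or as fans.

In this paper we give one construction of fans that covers both families and all non-stretchable arrangements. Each flip comes with a natural change of coordinates, and composing these changes around cycles of flips defines the \emph{monodromy group} of the word. Its invariant vectors provide coordinates for the rays, but there are too few of them as soon as a double root occurs. We show that, if the group is abelian, the missing coordinates can be obtained by multiplying certain invariant vectors by an increasing function of the position in the word. A sum of squares proves that the resulting cones are nondegenerate, and a deformation argument proves that they form a complete fan.

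The result has two limits. It gives fans, and leaves the question of Knutson and Miller open for the new complexes. It also does not apply to the $k$-multi-associahedra of rank at least two with $k\ge2$, whose monodromy is not abelian. Both points are discussed in Section~\ref{sec:poly}.

The change of coordinates along a flip is taken from Li \cite{Li}, who proved that it is path independent for double root free words. We borrow the language of vanishing cycles from Picard--Lefschetz theory. In type $A$, our rays resemble the rows of the matrix of a direction network \cite{Whi,Str}, and our sum of squares is a discrete relative of Wirtinger's inequality.

\section{Definitions and main results}\label{sec:main}

Let $(W,S)$ be a finite Coxeter system acting on a Euclidean space $V$, with simple roots $\alpha_s$ and positive roots $\Phi^+$. All roots are normalized by $\ip\alpha\alpha=2$, so that $s_\alpha(v)=v-\ip v\alpha\alpha$. Let $\wo$ be the longest element and $N$ its length. Fix a word $Q=(q_1,\dots,q_m)$ in $S$ containing a reduced expression of $\wo$, and put $d=m-N$.

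\begin{definition}[\cite{KM}]
The \emph{subword complex} $\SC(Q)$ is the simplicial complex whose facets are the complements in $[m]$ of the reduced expressions of $\wo$ in $Q$.
\end{definition}

This complex is a shellable sphere whose facets have $d$ elements \cite{KM}. Every spherical subword complex of $W$ is isomorphic to one of this form \cite[Theorem 3.7]{CLS}. The link of a face is the subword complex of the word obtained by deleting its letters. Two facets differ by a \emph{flip} if they share $d-1$ elements, and the flip graph of every link is connected. Given a $d\times m$ matrix $A$, we write $\mathcal F_{Q,A}$ for the collection of cones spanned by the columns of $A$ indexed by the faces of $\SC(Q)$.

For any subset $I\subseteq[m]$ and $j\in[m]$, let $w^I_j$ be the ordered product of the letters $q_i$ with $i\le j$ and $i\notin I$. The \emph{root function} \cite{CLS} is $r(I,j)=w^I_{j-1}(\alpha_{q_j})$. We put
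\[
p_I:\R^I\to V,\qquad p_I(x)=\sum_{j\in I}x_j\,r(I,j),\qquad K_I=\ker p_I,\qquad E_I=\operatorname{im}p_I .
\]
A \emph{double root} of a facet $I$ is a pair $i\ne j$ in $I$ with $r(I,i)=\pm r(I,j)$.

\begin{definition}\label{def:transport}
Let $I$ and $J$ be facets that differ by a flip. The \emph{transport} $\R^I\to\R^J$ sends $x$ to the unique vector $x'$ such that
\[
x'_j=x_j\ \text{ for } j\in I\cap J,\qquad p_J(x')=p_I(x).
\]
Fix a facet $I_0$. The \emph{monodromy group} $\Gamma(Q)\subseteq GL(\R^{I_0})$ consists of the compositions of transports along closed walks in the flip graph based at $I_0$.
\end{definition}

Transport is well defined by Lemma~\ref{lem:inv} below. Let $\Inv\subseteq\R^{I_0}$ be the space of vectors fixed by $\Gamma(Q)$, and let $\Lambda$ be the span of the vectors $hx-x$ with $h\in\Gamma(Q)$ and $x\in\R^{I_0}$.

A vector $x\in\Inv$ has a well-defined transport $x^I$ to every facet $I$. The facets containing a vertex $j$ are connected by flips that keep $j$, so the number $x_j:=x^I_j$ does not depend on the choice of $I\ni j$. We put $x_j=0$ if $j$ is not a vertex. In this way $x$ becomes a row vector of length $m$.

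Throughout the paper, $t_1<t_2<\dots<t_m$ are arbitrary real numbers. The following is our main theorem. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma(Q)$ is abelian. Then $\Lambda\subseteq\Inv$ and $\dim\Inv+\dim\Lambda=d$. Let $A_t$ be the matrix whose rows are
\[
(x_1,\dots,x_m)\ \text{ for $x$ in a basis of }\Inv,\qquad (t_1k_1,\dots,t_mk_m)\ \text{ for $k$ in a basis of }\Lambda .
\]
Then $\mathcal F_{Q,A_t}$ is a complete simplicial fan realizing $\SC(Q)$.
\end{theorem}

There is a numerical criterion under which the hypothesis holds and the rays have a closed form. By Definition~\ref{def:transport}, the space $E=E_I$ is the same for all facets $I$. Put
\[
\beta_j=q_1\cdots q_{j-1}(\alpha_{q_j}),\qquad u=\wo\,(q_1\cdots q_m)^{-1},\qquad U=E\cap\ker(1-u).
\]

\begin{definition}
The \emph{genus} of $Q$ is $\frac12\bigl(d-2\dim E+\rank(1-u)\bigr)$.
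\end{definition}

We will see that the genus is a nonnegative integer. Write $\pi_E$ and $\pi_U$ for the orthogonal projections onto $E$ and $U$.

\begin{theorem}\label{thm:genus}
If $Q$ has genus zero, then $\Gamma(Q)$ is abelian, and the vectors
\[
\bigl(\pi_E(\beta_j),\ t_j\,\pi_U(\beta_j)\bigr)\in E\oplus U
\]
generate the rays of a complete simplicial fan realizing $\SC(Q)$.
\end{theorem}

\begin{example}
Let $Q=(s_1,s_2,s_2,s_1,s_1,s_2,s_1)$ in type $A_2$. Then $d=4$, $u=1$ and $E=U=V$, so the genus is zero. The facet $\{1,2,3,4\}$ has two double roots. For $t_j=j$, the matrix of rays in the basis of simple roots and a Gale dual matrix are
\[
\left(\begin{array}{rrrrrrr}
1&1&-1&-1&1&1&0\\
0&1&-1&0&0&1&1\\
1&2&-3&-4&5&6&0\\
0&2&-3&0&0&6&7
\end{array}\right),
\qquad
\left(\begin{array}{rrrrrrr}
1&0&0&4&3&0&0\\
0&3&4&0&0&1&0\\
-1&4&5&-2&0&0&1
\end{array}\right).
\]
The second matrix has a positive minor on each of the $13$ reduced expressions of $\wo$ in $Q$. It is therefore a Coxeter signature matrix in the sense of \cite{BCL}.
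\end{example}

We now turn to pseudotriangulations. A simple arrangement of $n\ge4$ pseudolines is encoded by a reduced word $R$ for the longest permutation in $S_n$. In the wiring diagram of $R$, wire $a$ starts on level $a$, and each letter is the crossing of two wires. Let $Q$ be obtained from $R$ by deleting all letters $s_1$ and $s_{n-1}$, and let $h$ be the number of deleted letters. Then $Q$ is a word in $\langle s_2,\dots,s_{n-2}\rangle\cong S_{n-2}$, and $\SC(Q)$ is the \emph{pseudotriangulation complex} of the arrangement. If the arrangement is dual to a planar point set, its facets are the sets of interior edges of the pointed pseudotriangulations of this point set \cite{PP}.

A \emph{hull wire} is a wire that visits level $1$ or level $n$. There are $h$ of them, as we check in Section~\ref{sec:pt}. Put $\hat e_a=0$ for each hull wire $a$, and let the vectors $\hat e_a$ of the other wires be a basis of $\R^{n-h}$.

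\begin{corollary}\label{cor:pt}
The pseudotriangulation complex of every simple arrangement of $n\ge4$ pseudolines is realized by a complete simplicial fan in $\R^{2n-3-h}$. If the $j$th letter of $Q$ is the crossing of the wires $a<b$ of $R$, its ray is generated by
\[
\bigl(\beta_j,\ t_j(\hat e_a-\hat e_b)\bigr)\in\R^{n-3}\oplus\R^{n-h}.
\]
\end{corollary}

For $t_j=j$ these are integer vectors with entries of absolute value at most $\binom n2$. The same method applies in the other classical types.

\begin{corollary}\label{cor:BD}
Let $R$ be a reduced word for the longest element of type $B_n$, $n\ge2$, or $D_n$, $n\ge4$. Let $Q$ be the subword of the letters that lie in the standard parabolic subgroup of type $B_{n-1}$ or $D_{n-1}$, respectively. Then $Q$ has genus zero, and $\SC(Q)$ is realized by a complete simplicial fan.
\end{corollary}

\section{The skew form and the monodromy group}\label{sec:mon}

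This section describes $\Gamma(Q)$ for an arbitrary word. We use the following properties of the root function.

\begin{lemma}[{\cite[Lemmas 3.3 and 3.6]{CLS}}]\label{lem:flip}
Let $I$ be a facet.
\begin{enumerate}[\rm(1)]
\item The map $r(I,\cdot)$ is a bijection from $[m]\setminus I$ to $\Phi^+$.
\item A position $e\in I$ flips to the unique $f\notin I$ with $r(I,f)=\pm r(I,e)$. The root $r(I,e)$ is positive if and only if $e<f$.
\item If $J=I\setminus\{e\}\cup\{f\}$ and $\gamma=r(I,e)$, then $r(J,j)=s_\gamma r(I,j)$ for $\min(e,f)<j\le\max(e,f)$, and $r(J,j)=r(I,j)$ otherwise.
\end{enumerate}
\end{lemma}

\subsection{The skew form}
For any subset $I\subseteq[m]$, define a skew-symmetric form on $\R^I$ by
\[
B_I(x,y)=\sum_{\substack{i,j\in I\\ i<j}}\ip{r(I,i)}{r(I,j)}\,(x_iy_j-x_jy_i).
\]
The symbol $\perp$ applied to a subspace of $\R^I$ always refers to this form.

\begin{lemma}\label{lem:inv}
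Let $J=I\setminus\{e\}\cup\{f\}$ be a flip with $e<f$, and let $\gamma=r(I,e)$. The transport is well defined in both directions, the two maps are mutually inverse, and
\begin{equation}\label{eq:wall}
x'_f=-x_e-\sum_{j\in I,\ e<j<f}\ip{\gamma}{r(I,j)}\,x_j .
\end{equation}
Moreover, $B_J(x',y')=B_I(x,y)$ for all $x,y\in\R^I$.
\end{lemma}

\begin{proof}
Put $a=\sum_{e<j<f}x_j\,r(I,j)$, with $j$ ranging over $I$, and define $b$ in the same way from $y$. By Lemma~\ref{lem:flip}, we have $r(J,f)=-\gamma$, and the condition $p_J(x')=p_I(x)$ reads $s_\gamma a-x'_f\gamma=x_e\gamma+a$. This is equivalent to \eqref{eq:wall}, which can be solved uniquely for either $x'_f$ or $x_e$.

The form $B_I(x,y)$ is the sum, over $i<j$, of
\[
\ip{x_ir(I,i)}{y_jr(I,j)}-\ip{y_ir(I,i)}{x_jr(I,j)}.
\]
The vectors $x_jr(I,j)$ with $j\notin[e,f]$ are unchanged by transport, and so is their sum over $j\in[e,f]$. The same holds for $y$. Hence the total contribution of the pairs not contained in $[e,f]$ is unchanged. The pairs strictly between $e$ and $f$ contribute the same amount on both sides, because $s_\gamma$ is an isometry. In $B_I$, the remaining pairs contribute $x_e\ip\gamma b-y_e\ip\gamma a$. In $B_J$, they contribute
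\[
\ip{s_\gamma a}{-y'_f\gamma}-\ip{s_\gamma b}{-x'_f\gamma}
=-\ip\gamma a\bigl(y_e+\ip\gamma b\bigr)+\ip\gamma b\bigl(x_e+\ip\gamma a\bigr),
\]
which is the same number.
\end{proof}

Let $\theta:\R^I\to\R^I$ be the map $(\theta x)_j=t_jx_j$. Unlike $p_I$ and $B_I$, this map is not compatible with transport. The next inequality is the key to the construction.

\begin{lemma}\label{lem:energy}
Let $I\subseteq[m]$ be any subset. Then $B_I(k,\theta k)<0$ for every nonzero $k\in K_I$. In particular, $\dim L^\perp=|I|-\dim L$ for every subspace $L\subseteq K_I$.
\end{lemma}

\begin{proof}
Put $a_j=k_j\,r(I,j)$ for $j\in I$ and $a_j=0$ otherwise, and let $A_l=a_1+\dots+a_l$. Since $A_m=0$,
\[
B_I(k,\theta k)=\sum_{i<j}(t_j-t_i)\ip{a_i}{a_j}
=\sum_{l=1}^{m-1}(t_{l+1}-t_l)\ip{A_l}{A_m-A_l}
=-\sum_{l=1}^{m-1}(t_{l+1}-t_l)\,|A_l|^2 .
\]
If $k\neq0$, then some $A_l$ is nonzero, so the sum is negative. It follows that $k\mapsto B_I(k,\cdot)$ is injective on $K_I$, which gives the dimension formula.
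\end{proof}

\subsection{Cycles of flips}
The link of a face $F$ with $d-2$ elements is a cycle. The facets containing $F$ thus form a cycle in the flip graph, which we call the \emph{cycle around $F$}. If $\{i,j\}$ is a double root of a facet $I$, the vectors of $K_I$ supported on $\{i,j\}$ form a line. We call a generator of this line a \emph{vanishing cycle}.

\begin{lemma}\label{lem:cycle}
Let $I=F\sqcup\{i,j\}$ be a facet, and let $H$ be the transport along the cycle around $F$, based at $I$.
\begin{enumerate}[\rm(1)]
\item If $\{i,j\}$ is not a double root, then $H$ is the identity.
\item If $\{i,j\}$ is a double root with vanishing cycle $\delta$, then the link of $F$ is a triangle, and $H(x)=x+c\,B_I(\delta,x)\,\delta$ for a constant $c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H$ preserves $p_I$ and the coordinates indexed by $F$. Therefore $H(x)-x$ lies in $K_I$ and is supported on $\{i,j\}$. This proves (1).

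In case (2), it shows that $H(x)=x+\varphi(x)\delta$ for a linear function $\varphi$. Since $H$ preserves $B_I$, we have $\varphi(x)B_I(\delta,y)=\varphi(y)B_I(\delta,x)$ for all $x$ and $y$. Taking $y=\theta\delta$ and using Lemma~\ref{lem:energy}, we get $\varphi=c\,B_I(\delta,\cdot)$ for some $c$.

Let $\gamma$ be the positive root with $r(I,i)=\pm\gamma$. By Lemma~\ref{lem:flip}(1), exactly three positions $a<b<e$ outside $F$ have root $\pm\gamma$. By Lemma~\ref{lem:flip}(2) and (3), this set of positions is preserved by the flips that keep $F$, and it contains all vertices of the link. So the link is a triangle.

It remains to see that $c\neq0$. The roots at the pairs $(a,b)$, $(a,e)$ and $(b,e)$, in the corresponding facets, are $(\gamma,\gamma)$, $(\gamma,-\gamma)$ and $(-\gamma,-\gamma)$. A vector vanishing on $F$ is therefore transported along $(a,b)\to(a,e)\to(b,e)\to(a,b)$ by
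\[
(x,y)\longmapsto(x,-y)\longmapsto(-x,-y)\longmapsto(2x+y,-x).
\]
This is not the identity.
\end{proof}

From now on we write $B=B_{I_0}$ and $K=K_{I_0}$. Let $\mathcal V\subseteq K$ be the set of vectors obtained by transporting a vanishing cycle of any facet to $I_0$ along any walk.

\begin{proposition}\label{prop:mon}
The space $\Lambda$ is the span of $\mathcal V$, and $\Inv=\Lambda^\perp$. The group $\Gamma(Q)$ is trivial if and only if no facet has a double root. It is abelian if and only if $B$ vanishes on $\Lambda$.
\end{proposition}

\begin{proof}
We claim that the fundamental group of the flip graph is generated by the cycles around faces with $d-2$ elements, joined to $I_0$ by arbitrary walks. This is clear for $d\le2$. For $d\ge3$, the shellable sphere $\SC(Q)$ is a simply connected PL sphere. Its dual cell decomposition has the flip graph as $1$-skeleton, and the $2$-cells are bounded by these cycles. The claim follows.

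By Lemmas~\ref{lem:inv} and~\ref{lem:cycle}, the group $\Gamma(Q)$ is then generated by maps
\[
h_\delta(x)=x+c_\delta B(\delta,x)\,\delta,\qquad \delta\in\mathcal V,\quad c_\delta\ne0 .
\]
By Lemma~\ref{lem:energy}, the image of $h_\delta-1$ is the line $\R\delta$, and its kernel is $\delta^\perp$. This gives the statements about $\Lambda$, $\Inv$ and triviality. Finally,
\[
h_\delta h_{\delta'}(x)-h_{\delta'}h_\delta(x)=c_\delta c_{\delta'}B(\delta,\delta')\bigl(B(\delta',x)\,\delta+B(\delta,x)\,\delta'\bigr).
\]
This vanishes identically if $B(\delta,\delta')=0$. Otherwise it is nonzero at $x=\delta$.
\end{proof}

\section{The genus of a word}\label{sec:genus}

In this section $I\subseteq[m]$ is an arbitrary subset; this generality is needed in Section~\ref{sec:pt}. For $0\le j\le m$ put $u_j=w^I_j\,(q_1\cdots q_j)^{-1}$, and let $u_I=u_m$. If $I$ is a facet, then $u_I=u$. The definitions give
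\begin{equation}\label{eq:u}
r(I,j)=u_{j-1}(\beta_j),\qquad
u_j=\begin{cases}s_{r(I,j)}\,u_{j-1}&\text{if }j\in I,\\ u_{j-1}&\text{if }j\notin I.\end{cases}
\end{equation}
So $u_I$ is a product of $|I|$ reflections in roots spanning $E_I$. In type $A$, the number in part (3) below is twice the usual genus of such a factorization into transpositions. Define
\[
\sigma_I:V\to\R^I,\qquad \sigma_I(v)_j=\ip v{\beta_j}.
\]

\begin{lemma}\label{lem:genus}
For every subset $I\subseteq[m]$, the following hold.
\begin{enumerate}[\rm(1)]
\item We have $p_I(\sigma_I(v))=v-u_Iv$.
\item The kernel of $\sigma_I$ is the orthogonal complement of $E_I$ in $V$, and its image is $K_I^\perp$.
\item We have $K_I\cap K_I^\perp=\sigma_I\bigl(E_I\cap\ker(1-u_I)\bigr)$. The restriction of $B_I$ to $K_I$ has rank
\[
|I|-2\dim E_I+\rank(1-u_I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:u}, we have $u_{j-1}v-u_jv=\ip v{\beta_j}\,r(I,j)$ for $j\in I$. Summing gives
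\begin{equation}\label{eq:partial}
\sum_{i\in I,\ i\le j}\sigma_I(v)_i\,r(I,i)=v-u_jv,
\end{equation}
and (1) is the case $j=m$.

If $\sigma_I(v)=0$, or if $v$ is orthogonal to $E_I$, then $u_jv=v$ for all $j$. In both cases $\ip v{\beta_j}=\ip v{r(I,j)}$ for all $j$, so the two conditions are equivalent. Next, \eqref{eq:partial} gives
\[
B_I(x,\sigma_I(v))=\sum_{j\in I}x_j\,\ip{r(I,j)}{(u_j+u_{j-1})v-(v+u_Iv)}=-\ip{p_I(x)}{v+u_Iv}.
\]
The second equality holds because $(u_j+u_{j-1})v=(s_{r(I,j)}+1)u_{j-1}v$ is orthogonal to $r(I,j)$. Hence the image of $\sigma_I$ lies in $K_I^\perp$. Both spaces have dimension $\dim E_I$, the second by Lemma~\ref{lem:energy}. This proves (2).

The first statement of (3) follows from (1) and (2). The element $u_I$ preserves $E_I$ and fixes its orthogonal complement pointwise. Therefore $\dim(K_I\cap K_I^\perp)=\dim E_I-\rank(1-u_I)$. Subtracting this from $\dim K_I=|I|-\dim E_I$ gives the rank.
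\end{proof}

In particular, the genus of $Q$ is half the rank of the skew form $B$ on $K$. It is a nonnegative integer, and it is zero exactly when $B$ vanishes on $K$.

\section{Fan realizations}\label{sec:fans}

We use a standard local criterion for completeness. It is a variant of the criterion in \cite[Section 5]{BCL}, with the injectivity condition replaced by a condition in codimension two. Consider vectors $g_j$ in a real vector space of dimension $d$, one for each vertex of $\SC(Q)$, and the following conditions.
\begin{itemize}
\item[(B)] The vectors of each facet form a basis.
\item[(F)] For each flip $J=I\setminus\{e\}\cup\{f\}$, the hyperplane spanned by the vectors of $I\cap J$ separates $g_e$ from $g_f$.
\end{itemize}
Suppose that both hold, and let $F$ be a face with $d-2$ elements. Modulo the vectors of $F$, the vectors of its link form a cyclic sequence in a plane. They turn around the origin in a constant direction, by angles in $(0,\pi)$. The number of full turns is the \emph{winding number} of $F$. It equals the number of cones of this sequence that contain a given vector lying on none of its rays. The last condition is:
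\begin{itemize}
\item[(W)] Each face with $d-2$ elements has winding number one.
\end{itemize}

\begin{lemma}\label{lem:criterion}
If {\rm(B)}, {\rm(F)} and {\rm(W)} hold, then the vectors $g_j$ generate a complete simplicial fan realizing $\SC(Q)$.
\end{lemma}

\begin{proof}
The vectors define a piecewise linear map $\phi$ from the cone over $\SC(Q)$ to the vector space. We show by induction on $d$ that $\phi$ is a homeomorphism. For $d\le2$ this is immediate from the conditions.

Let $d\ge3$ and let $j$ be a vertex. Modulo $g_j$, the vectors of its link satisfy the three conditions. By induction, they define a homeomorphism onto the quotient by $g_j$. Hence $\phi$ maps the cone over the open star of $j$ homeomorphically onto an open set, namely the region above the graph of a continuous function on this quotient. The open stars cover $\SC(Q)$, so $\phi$ induces a local homeomorphism $\SC(Q)\to\mathbb S^{d-1}$. By compactness this is a covering map. Its source is connected and its target is simply connected, so it is a homeomorphism.
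\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:genus}}\label{sec:proof}

Both theorems are special cases of the following statement.

\begin{proposition}\label{prop:L}
Let $L$ be a subspace with $\Lambda\subseteq L\subseteq K$ on which $B$ vanishes. Then $L\subseteq L^\perp\subseteq\Inv$, the space $Z=L\oplus L^\perp$ has dimension $d$, and the linear functions
\[
g_j(k,x)=x_j+t_jk_j\qquad(k\in L,\ x\in L^\perp)
\]
generate a complete simplicial fan in $Z^*$ realizing $\SC(Q)$.
\end{proposition}

Here $L\oplus L^\perp$ is the external direct sum. The inclusions follow from Proposition~\ref{prop:mon}, so the functions $g_j$ are well defined. The dimension is given by Lemma~\ref{lem:energy}. We check the three conditions of Lemma~\ref{lem:criterion} in turn.

\subsection{The basis condition}

\begin{lemma}\label{lem:basis}
Let $I$ be a facet, $k\in K_I$ and $x\in\R^I$. If $B_I(k,x)\le0$ and $x+\theta k=0$, then $k=x=0$.
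\end{lemma}

\begin{proof}
We have $B_I(k,\theta k)=-B_I(k,x)\ge0$. Lemma~\ref{lem:energy} gives $k=0$, and then $x=0$.
\end{proof}

For $(k,x)\in Z$, Lemma~\ref{lem:inv} gives $k^I\in K_I$ and $B_I(k^I,x^I)=0$ for every facet $I$. By Lemma~\ref{lem:basis}, the $d$ functions $g_j$ with $j\in I$ have no common nonzero zero in $Z$. This proves (B).

\subsection{A local deformation}\label{sec:deform}
Let $F$ be a face contained in a facet $I$. Assume that $F$ has $d-1$ elements, or that it has $d-2$ elements and $I\setminus F$ is not a double root. By Lemma~\ref{lem:cycle}, transport between the facets containing $F$ does not depend on the walk, as long as the walk keeps $F$. We use it to identify $\R^J$ with $\R^I$ for all facets $J\supseteq F$.

Let $j$ be a vertex of one of these facets. The facets containing $F\cup\{j\}$ are connected by flips that keep this set. Hence the $j$th coordinate is a well-defined linear function $c_j$ on $\R^I$.

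For $s\in[0,1]$ and $z=(k,x)\in Z$, put
\[
k(s)=(1-s)\,k^I,\qquad x(s)=x^I+s\,\theta k^I,\qquad g_j^s(z)=c_j(x(s))+t_j\,c_j(k(s)),
\]
where $\theta$ is applied in the coordinates of $I$. Then $g^0_j=g_j$. For $j\in I$, the function $g_j^s$ does not depend on $s$.

\begin{lemma}\label{lem:deform}
For every $s\in[0,1]$ and every facet $J\supseteq F$, the functions $g^s_j$ with $j\in J$ form a basis of $Z^*$. Moreover, $z\mapsto x(1)$ is an isomorphism $Z\to\R^I$, and it identifies $g_j^1$ with $c_j$.
\end{lemma}

\begin{proof}
The map $z\mapsto(k(s),x(s))$ is injective. This is clear for $s<1$, and follows from Lemma~\ref{lem:basis} for $s=1$. Since $k(1)=0$ and $\dim Z=d$, the second statement follows.

We have $k(s)\in K_I$ and
\[
B_I(k(s),x(s))=s(1-s)\,B_I(k^I,\theta k^I)\le0 .
\]
Both properties are preserved by transport to $J$. If $g^s_j(z)=0$ for all $j\in J$, then Lemma~\ref{lem:basis}, applied to $J$, gives $k(s)=x(s)=0$. Thus $z=0$.
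\end{proof}

\subsection{The flip condition}
Let $J=I\setminus\{e\}\cup\{f\}$ be a flip, and take $F=I\cap J$. By \eqref{eq:wall}, the sum $c_e+c_f$ lies in the span of the $c_j$ with $j\in F$. So $g^1_e$ and $g^1_f$ lie on opposite sides of the hyperplane spanned by the vectors of $F$. By Lemma~\ref{lem:deform}, neither $g_e^s$ nor $g_f^s$ meets this hyperplane as $s$ varies. They therefore lie on opposite sides for every $s$. At $s=0$, this is (F).

\subsection{The winding condition}
Let $F$ be a face with $d-2$ elements, contained in a facet $I$. If $I\setminus F$ is a double root, the link of $F$ is a triangle by Lemma~\ref{lem:cycle}. Three angles in $(0,\pi)$ add up to less than $4\pi$, so the winding number is one.

Otherwise we apply the deformation of Section~\ref{sec:deform} to $F$. By Lemma~\ref{lem:deform}, consecutive vectors of the link remain independent modulo $F$ for all $s$. The winding number is thus constant, and we compute it at $s=1$.

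Let $P\subseteq\R^I$ be the plane on which the $c_j$ with $j\in F$ vanish. The quotient of $(\R^I)^*$ by these functions is $P^*$. Choose a linear function $\eta$ on $V$ that is negative on $\Phi^+$, and let $\xi\in P^*$ be the restriction of $\eta\circ p_I$. Transport preserves $p$, so for every facet $J=F\sqcup\{i,j\}$ we have
\[
\xi=\eta(r(J,i))\,c_i+\eta(r(J,j))\,c_j\qquad\text{on }P .
\]
Both coefficients are nonzero, so $\xi$ lies on no ray of the link. It lies in the cone of $c_i$ and $c_j$ exactly when $r(J,i)$ and $r(J,j)$ are both negative roots.

Suppose that $J$ has this property. By Lemma~\ref{lem:flip}(1), a position $l\notin F$ belongs to $J$ if and only if $r(J,l)$ is negative. This root depends only on $J\cap[l-1]$. Hence $J$ is determined by reading $Q$ from left to right, and at most one cone contains $\xi$. The winding number is a positive integer, so it equals one. This proves (W) and completes the proof of Proposition~\ref{prop:L}.\qed

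\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mon}, we may take $L=\Lambda$ in Proposition~\ref{prop:L}, and then $L^\perp=\Inv$. The columns of $A_t$ are the functions $g_j$ written in a basis of $Z^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Lemma~\ref{lem:genus}, the form $B$ vanishes on $K$, and hence on $\Lambda$. So $\Gamma(Q)$ is abelian, and we may take $L=K$ in Proposition~\ref{prop:L}. The same lemma shows that $\sigma_{I_0}$ restricts to isomorphisms $E\to L^\perp$ and $U\to L$.

For $v\in V$, the vectors $\sigma_I(v)$ of different facets agree on common coordinates, and they all have the image $v-uv$ under $p_I$. They are therefore transported to one another. Under the two isomorphisms, $g_j$ becomes the function $(v',v)\mapsto\ip v{\beta_j}+t_j\ip{v'}{\beta_j}$ on $U\oplus E$. This function is represented by the stated vector.
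\end{proof}

\section{Pseudotriangulations in types $A$, $B$ and $D$}\label{sec:pt}

We prove Corollaries~\ref{cor:pt} and~\ref{cor:BD} together. Let $\widetilde W$ be the group of type $A_{n-1}$, $B_n$ or $D_n$ in which the word $R$ is written. Denote by $\widetilde V$, $\widetilde\Phi^+$ and $\widetilde w_\circ$ its reflection representation, positive roots and longest element. Let $W$ be the parabolic subgroup in which $Q$ is written, and let $H$ be the set of positions deleted from $R$. Since $\wo\le\widetilde w_\circ$ in the Bruhat order, $Q$ contains a reduced expression of $\wo$.

\subsection{The genus is zero}
Let $I$ be a facet of $\SC(Q)$, and consider $\widetilde I=I\cup H$ as a set of positions in $R$. Its complement is a reduced expression of $\wo$, and $r(\widetilde I,j)=r(I,j)$ at all positions of $Q$. We apply Section~\ref{sec:genus} to the pair $(R,\widetilde I)$. We write $\widetilde\beta_j$ for the roots $\beta_j$ of the word $R$.

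\begin{lemma}\label{lem:span}
We have $E_{\widetilde I}=\widetilde V$.
\end{lemma}

\begin{proof}
Let $v$ be orthogonal to $E_{\widetilde I}$. By \eqref{eq:u}, we have $\ip v{\widetilde\beta_j}=\ip v{r(\widetilde I,j)}$ for every position $j$ of $R$. The roots $\widetilde\beta_j$ run once through $\widetilde\Phi^+$, because $R$ is reduced. The roots $r(\widetilde I,j)$ with $j\notin\widetilde I$ run once through $\Phi^+$, and the others are orthogonal to $v$. Therefore
\[
\sum_{\beta\in\widetilde\Phi^+}\ip v\beta^2=\sum_{\beta\in\Phi^+}\ip v\beta^2 .
\]
So $v$ is orthogonal to $\widetilde\Phi^+\setminus\Phi^+$. In standard coordinates, this set contains all the roots $e_1-e_a$ in type $A$, and all the roots $e_1\pm e_a$ in types $B$ and $D$. These roots span $\widetilde V$, so $v=0$.
\end{proof}

We have $|\widetilde I|=\ell(\widetilde w_\circ)-\ell(\wo)$ and $u_{\widetilde I}=\wo\widetilde w_\circ$. In standard coordinates, the values are as follows.
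\[
\begin{array}{c|c|c|c|c}
\widetilde W & |\widetilde I| & \dim\widetilde V & u_{\widetilde I} & \rank(1-u_{\widetilde I})\\\hline
A_{n-1} & 2n-3 & n-1 & \text{the transposition }(1\ n) & 1\\
B_n & 2n-1 & n & \operatorname{diag}(-1,1,\dots,1) & 1\\
D_n & 2n-2 & n & \operatorname{diag}(-1,1,\dots,1,-1) & 2
\end{array}
\]
In each case, Lemmas~\ref{lem:genus}(3) and~\ref{lem:span} show that $B_{\widetilde I}$ vanishes on $K_{\widetilde I}$. Extension by zero on $H$ embeds $K_I$ into $K_{\widetilde I}$ and preserves the forms. Hence $B_I$ vanishes on $K_I$, and $Q$ has genus zero. By Theorem~\ref{thm:genus}, this proves Corollary~\ref{cor:BD} and the first statement of Corollary~\ref{cor:pt}.

\subsection{The rays in type $A$}
The wires that successively occupy level $1$ form a sequence from wire $1$ to wire $n$. Those on level $n$ form a sequence from wire $n$ to wire $1$. In both sequences, consecutive wires cross at a letter of $H$.

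A wire $a$ is on level $1$ exactly when it has crossed all wires with smaller labels and none with larger labels. It is on level $n$ exactly when the opposite holds. Each of these happens during at most one interval, and for $1<a<n$ they cannot both happen. So the $h$ letters of $H$ join the hull wires in a single cycle, and there are $h$ hull wires.

If the $j$th letter of $R$ is the crossing of the wires $a<b$, then $\widetilde\beta_j=e_a-e_b$. By Lemma~\ref{lem:genus}, the space $K_{\widetilde I}$ consists of the vectors $j\mapsto v_a-v_b$, where $v\in\R^n$ satisfies $v_1=v_n$ and is unique up to an additive constant. Such a vector vanishes on $H$ exactly when $v$ is constant on the hull wires. Thus, for every facet $I$,
\[
K_I=\{\,j\mapsto v_a-v_b \;:\; v\in\R^n\text{ vanishes on the hull wires}\,\},\qquad \dim K_I=n-h .
\]
The vectors defined by a fixed $v$ on different facets are transported to one another, by Definition~\ref{def:transport}. Since $d=2n-3-h$, we get $\dim E=n-3$, so $E=V$ and $K^\perp=\sigma_{I_0}(V)$. Proposition~\ref{prop:L} with $L=K$ now gives the rays in Corollary~\ref{cor:pt}.\qed

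\section{Polytopality}\label{sec:poly}

If $\Gamma(Q)$ is trivial, our rays are the coordinate functions of the bases used in \cite{Li}, and $\SC(Q)$ is polytopal by \cite{BGS,Li}. If $\Gamma(Q)$ is abelian and nontrivial, we obtain a family of fans parametrized by the convex cone $t_1<\dots<t_m$. These fans all lie in one connected component of the fan realization space. We do not know whether the family always contains the normal fan of a polytope. In particular, the following question remains open.

\begin{question}
Is $\SC(Q)$ polytopal whenever $\Gamma(Q)$ is abelian? Is the pseudotriangulation complex of every non-stretchable arrangement polytopal?
\end{question}

Finally, we explain why the method does not reach the multi-associahedra. These are the complexes of the words $Q=c^k\wo(c)$, where $c$ is a Coxeter element and $\wo(c)$ is the $c$-sorting word of $\wo$ \cite{CLS}. The letters of $c^k$ form a facet $I$, whose roots are simple roots. Suppose that $k\ge2$ and that $S$ contains two generators $s,s'$ that do not commute, with $s$ before $s'$ in $c$. The first two copies of $s$ and of $s'$ give vanishing cycles $\delta$ and $\delta'$, each with entries $(1,-1)$, and
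\[
B_I(\delta,\delta')=2\ip{\alpha_s}{\alpha_{s'}}\neq0 .
\]
By Proposition~\ref{prop:mon}, the monodromy group is not abelian.

\end{document}
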